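\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\spn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diam}{diam}

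\begin{document}
\title{Convergence and reversible laws of subtree prune and regraft processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evans and Winter (2006) used a Dirichlet form to construct a process in which subtrees of the Brownian continuum random tree are pruned and regrafted. They left open whether it is the scaling limit of the subtree prune and regraft chain on finite trees.

We prove that it is. We construct the process pathwise from every measure $\mathbb{R}$-tree with finite mean distance, show that its martingale problem is well posed, and show that the discrete chains converge whenever their initial states do. For uniform cladograms, and for a degree-preserving chain on stable Galton--Watson trees, the convergence holds in the Gromov--Hausdorff--Prokhorov topology. We also prove that a random continuum tree with finite mean distance is reversible for the process if and only if it is a mixture of inhomogeneous continuum random trees, and that each of these trees is ergodic.
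\end{abstract}

\noindent{\sc Subject Classes}: 60J25, 60F17, 60J80, 05C05

\section{Introduction}

The pruning process of Aldous and Pitman \cite{AP98} cuts the edges of a Galton--Watson tree (GW-tree) at random times and keeps the component of the root. L\"ohr, Voisin and Winter \cite{LVW} proved an invariance principle for this process and its relatives on continuum trees: the processes converge as soon as their initial states do. Berzunza Ojeda and Winter \cite{BW} checked this hypothesis for $\alpha$-stable GW-trees pruned on edges, on vertices, or on both. He and Winkel \cite{HW} obtained related results in another topology.

Here an $\alpha$-stable GW-tree $\bt_N$ is a critical GW-tree conditioned to have $N$ vertices, whose offspring law is non-degenerate, aperiodic and attracted to a stable law of index $\alpha\in(1,2]$. Give it the uniform measure on its vertices. By \cite{Al93,Du03}, there is a sequence $a_N=\ell(N)N^{1/\alpha-1}$, with $\ell$ slowly varying, such that
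\begin{equation}\label{eq:stable}
a_N\cdot\bt_N\Rightarrow\T_\alpha
\end{equation}
in the Gromov--Hausdorff--Prokhorov (GHP) topology. The limit is the $\alpha$-stable L\'evy tree, and $\Rightarrow$ denotes convergence in distribution.

Pruning discards what it cuts off. If the severed subtree is instead attached again at a random place, one obtains the subtree prune and regraft (SPR) chain, which is used in Monte Carlo algorithms for phylogenetics. Evans and Winter \cite{EW} described the process that should arise from this chain in the limit. They constructed it from a Dirichlet form, with the Brownian continuum random tree (CRT) as reversible law. Their construction only covers starting trees that are typical for this law, and they left the limit theorem as an open problem \cite[Section 1]{EW}. To our knowledge it has remained open, while scaling limits have been found for the Aldous--Broder chain \cite{EPW} and for Aldous's chain on cladograms \cite{LMW,FPRW}; see \cite{CM} for a recent overview.

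The difficulty, compared with pruning, is that the subtree spanned by finitely many points does not evolve on its own. Each regrafting reroutes it through a new part of the tree, and the tree has meanwhile undergone infinitely many moves.

We solve the problem of Evans and Winter by proving an invariance principle for arbitrary initial trees. The same limit process turns out to leave every stable tree invariant, and we determine all the random continuum trees for which it is reversible. We define the process and the chains in Sections \ref{sec:move} and \ref{sec:chains}, and state the results in Section \ref{sec:main}.

\subsection{Measure $\mathbb{R}$-trees and the prune and regraft move}\label{sec:move}

A \emph{measure $\mathbb{R}$-tree} $\T=(\T,r,\mu)$ is a complete separable $\mathbb{R}$-tree with a Borel probability measure. We write $[x,y]$ for the segment between two points, $\spn{x_1,\dots,x_k}$ for the subtree spanned by $k$ points, and $\lambda$ for the length measure. Thus $\lambda$ is $\sigma$-finite, gives no mass to the leaves, and satisfies $\lambda([x,y])=r(x,y)$.

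We identify $\T$ with the closure of the subtree spanned by the support of $\mu$. Let $\TT$ be the space of such trees up to measure-preserving isometry, with the Gromov-weak topology, and let
\[
\TT_1=\Big\{\T\in\TT:\ W(\T):=\iint r(x,y)\,\mu(\dd x)\mu(\dd y)<\infty\Big\}.
\]
Let $\KK$ be the space of compact measure $\mathbb{R}$-trees, without the identification above, with the GHP topology.

\begin{definition}[{\bf Prune and regraft move} \cite{EW}]
For $u,v\in\T$, let $S^{u,v}=\{x\neq u: u\in[v,x]\}$. Put
\[
r^{u,v}(x,y)=r^{u,v}(y,x)=r(x,u)+r(v,y)\qquad\text{if }x\in S^{u,v},\ y\notin S^{u,v},
\]
and $r^{u,v}=r$ on all other pairs. We write $\T^{u,v}=(\T,r^{u,v},\mu)$.
\end{definition}

In words, the tree is cut at $u$, and the part that does not contain $v$ is attached at $v$. Let $\kappa(\T,\cdot)$ be the image of $\lambda(\dd u)\mu(\dd v)$ under $(u,v)\mapsto\T^{u,v}$. This kernel usually has infinite mass.

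A \emph{polynomial} is a function
\[
F(\T)=\int\varphi\big((r(x_i,x_j))_{i,j\le k}\big)\,\mu^{\otimes k}(\dd\mathbf{x})
\]
with $\varphi$ bounded and Lipschitz. Let $\cF$ be the set of polynomials for which $\varphi$ has compact support. We put
\begin{equation}\label{eq:gen}
AF(\T)=\int\big(F(\T')-F(\T)\big)\,\kappa(\T,\dd\T').
\end{equation}
For $F\in\cF$ the integral converges absolutely and $AF$ is bounded on $\TT$; see \eqref{eq:bounded}.

\subsection{The discrete chains}\label{sec:chains}

Let $\bt$ be a finite unrooted tree with $m$ edges, and let $a>0$. From now on, $a\cdot\bt$ denotes the measure $\mathbb{R}$-tree in which each edge is a segment of length $a$ and $\mu$ is the normalised length measure.

\begin{definition}[{\bf SPR chain}]
Suppose that all degrees are $1$ or $3$. Each ordered pair $(e,f)$ of distinct edges rings at rate $a/m$. Let $w$ be the endpoint of $e$ closer to $f$. If $f$ contains $w$, nothing happens. Otherwise $w$ is detached, together with $e$ and everything beyond $e$, the two other edges at $w$ are merged, and $w$ is inserted in the middle of $f$.
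\end{definition}

This is the chain considered in \cite{EW}. For trees with arbitrary degrees we use the following version, which preserves the degree of every vertex.

\begin{definition}[{\bf Switch chain}]
Each unordered pair $\{e,f\}$ of distinct edges rings at rate $a/m$. Write $e=\{u',u\}$ and $f=\{v,v'\}$, where $u$ and $v$ lie on the path from $u'$ to $v'$. Then $e$ is replaced by $\{u',v\}$ and $f$ by $\{u,v'\}$.
\end{definition}

Each move is undone by a move of the same kind, and this gives an involution on the set of trees with two chosen edges. Both chains therefore have symmetric rates, on leaf-labelled and on vertex-labelled trees respectively.

\subsection{Main results}\label{sec:main}

We write $\DD(I,E)$ for the space of c\`adl\`ag paths from an interval $I$ to $E$, with the Skorokhod $\mathrm{J}_1$ topology.

\begin{theorem}\label{thm:process}
For every $\T\in\TT_1$ there is a c\`adl\`ag $\TT$-valued process $X$, unique in law, such that $X_0=\T$ and
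\[
F(X_t)-\int_0^tAF(X_s)\,\dd s,\qquad t\ge0,
\]
is a martingale for every $F\in\cF$. It is a strong Markov process with values in $\TT_1$, and its law on $\DD([0,\infty),\TT)$ depends continuously on $\T\in\TT_1$. When started from the Brownian CRT, it is the process of Evans and Winter.
\end{theorem}

The last assertion is made precise in Section \ref{sec:pfprocess}. We call $X$ the \emph{SPR process}.

\begin{theorem}\label{thm:limit}
Let $a_N\to0$ and $m_N\to\infty$. Let $(\bt_N(s))_{s\ge0}$ be SPR chains, or switch chains, with $m_N$ edges and parameter $a_N$. For switch chains, assume also that $a_Nm_N\to\infty$. Put $X^N_s=a_N\cdot\bt_N(s)$. Let $\T$ be a random element of $\TT_1$, and let $X$ be the SPR process started from $\T$.
\begin{enumerate}[label=(\textbf{\roman*})]
\item If $X^N_0\Rightarrow\T$ in $\TT$, then $X^N\Rightarrow X$ in $\DD([0,\infty),\TT)$.
\item Suppose that each $X^N$ is stationary, that $X_0^N\Rightarrow\T$ in $\KK$, that the measure of $\T$ has full support, and that the variables $\diam X_0^N$ are uniformly integrable. Then $X$ has c\`adl\`ag paths in $\KK$, and $X^N\Rightarrow X$ in $\DD([0,\infty),\KK)$.
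\end{enumerate}
\end{theorem}

The extra condition for switch chains cannot be dropped, since a path remains a path under switches. We normalise the Brownian CRT to be the tree coded by twice the standard Brownian excursion. A \emph{cladogram} is a leaf-labelled tree with all degrees $1$ or $3$.

\begin{corollary}\label{cor:examples}
The following convergences hold in $\DD([0,\infty),\KK)$.
\begin{enumerate}[label=(\textbf{\roman*})]
\item The SPR chain started from a uniform cladogram with $N$ leaves, with $a_N=(2N)^{-1/2}$, converges to the stationary Evans--Winter process.
\item Attach an extra leaf to the root of an $\alpha$-stable GW-tree, and take $a_N$ as in \eqref{eq:stable}. The switch chain started from this tree converges to the SPR process started from $\T_\alpha$. This process is stationary and reversible.
\end{enumerate}
\end{corollary}

\begin{proof}
The uniform law on cladograms is reversible for the SPR chain. Deleting one leaf gives a conditioned GW-tree with $2N-3$ vertices and offspring law uniform on $\{0,2\}$, which converges to the Brownian CRT \cite{Al93}.

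In (ii), label the $N$ vertices uniformly and forget the planar order. The probability of a labelled tree then depends only on its degrees, so this law is reversible for the switch chain. Replacing the uniform measure on vertices by the normalised length measure does not affect \eqref{eq:stable}.

In both cases $\PP(\diam X_0^N>x)\le Ce^{-cx}$ uniformly in $N$, by \cite[Theorem 1.2]{ADJ} and \cite[Theorem 2]{Ko}. Theorem \ref{thm:limit} applies, and reversibility passes to the limit.
\end{proof}

A \emph{continuum tree} is a measure $\mathbb{R}$-tree whose measure has no atoms, has full support and is carried by the leaves. Let $\Theta$ be the set of sequences $\theta=(\theta_0,\theta_1,\dots)$ with
\[
\theta_0\ge0,\qquad\theta_1\ge\theta_2\ge\dots\ge0,\qquad 0<\|\theta\|^2:=\sum_{i\ge0}\theta_i^2<\infty.
\]
Let $\Theta^*$ be the subset on which $\theta_0>0$ or $\sum_i\theta_i=\infty$. For $\theta\in\Theta^*$, let $\bP_\theta$ be the law of the inhomogeneous continuum random tree (ICRT) of Aldous, Camarri and Pitman \cite{AP00,CP}, which is recalled in Section \ref{sec:icrt}. Multiplying $\theta$ by $c$ divides all distances by $c$. The Brownian CRT has $\theta=(1,0,0,\dots)$.

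\begin{theorem}\label{thm:rev}
Let $\pi$ be a probability measure on $\TT_1$ that is carried by continuum trees. The following are equivalent.
\begin{enumerate}[label=(\textbf{\alph*})]
\item The law $\pi$ is reversible for the SPR process.
\item The measure $\pi(\dd\T)\lambda(\dd u)$ on pointed trees is invariant under the following operation: cut $\T$ at $u$, sample independently one point from the normalised measure of each of the two parts, and glue these two points together to form the new distinguished point.
\item The law $\pi$ is a mixture of the laws $\bP_\theta$, $\theta\in\Theta^*$.
\end{enumerate}
Moreover, for every $\theta\in\Theta^*$ and $\bP_\theta$-almost every $\T$, the law of $X_t$ started from $\T$ converges weakly to $\bP_\theta$ on $\TT$ as $t\to\infty$.
\end{theorem}

In Corollary \ref{cor:examples}(i), one unit of time corresponds to about $\sqrt{2N}$ steps. Together with Theorem \ref{thm:rev}, this shows that the macroscopic shape of a uniform cladogram decorrelates on the scale of $\sqrt N$ steps. Corollary \ref{cor:examples}(ii) and Theorem \ref{thm:rev} also give a dynamical explanation of the known fact that stable trees are mixtures of ICRTs \cite{BR2,Wa}.

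Theorem \ref{thm:rev} is in the spirit of the characterisation of the Poisson--Dirichlet law by splitting and merging \cite{DMZZ}. Unlike that result, it concerns reversible laws, and we do not know whether every stationary law of $X$ is reversible. We also do not address the mixing time of the SPR chain in total variation, which is asked for in \cite{FT}.

The proofs rest on three observations. First, the moves that influence finitely many points during a bounded time form a subcritical branching structure, once a large enough finite subtree is taken as the starting set. This gives a graphical construction in the style of Harris \cite{Ha}. Second, the laws of the sampled distance matrices are then the minimal solution of a hierarchy of linear equations, and this solution has total mass one. As in Feller's theory of jump processes \cite{Fe}, uniqueness and convergence follow from lower bounds alone. Third, a typical move creates distances between branch points that did not occur before. The cut and the graft can therefore be located from the isometry classes of the two trees, and this turns reversibility into property (b).

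Martingale problems for polynomials of trees were used in \cite{GPW13,LVW}, and the passage to the GHP topology through lower bounds on mass follows \cite{ALW}.

Section \ref{sec:gw} collects facts about distance matrices. Section \ref{sec:process} constructs the process and proves Theorem \ref{thm:process}. Theorems \ref{thm:limit} and \ref{thm:rev} are proved in Sections \ref{sec:pflimit} and \ref{sec:pfrev}. Appendix \ref{app} contains a line-breaking limit used in Section \ref{sec:pfrev}.

\section{The Gromov-weak topology}\label{sec:gw}

Gromov-weak convergence is weak convergence, for every $k$, of the distance matrix of $k$ independent points with law $\mu$. It is metrised by the Gromov--Prokhorov distance $d_{\rm GP}$, for which $\TT$ is complete and separable. The law of a random element of $\TT$ is determined by the annealed laws of its distance matrices. We refer to \cite{GPW09} for these facts.

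Let $\MM_k$ be the closed set of $k\times k$ matrices of distances between $k$ points $x_1,\dots,x_k$ of an $\mathbb{R}$-tree, with the maximum norm. We write $D|_k$ for the upper left $k\times k$ corner of a matrix $D$. For $D\in\MM_k$, let $\tau(D)$ be the tree $\spn{x_1,\dots,x_k}$ with the empirical measure of the $k$ points, and let $L(D)$ be its total length.

The distance from $x_i$ to the tree spanned by $(x_j)_{j\in J}$ is
\begin{equation}\label{eq:h}
h_{i,J}(D)=\tfrac12\min_{j,j'\in J}(D_{ij}+D_{ij'}-D_{jj'}).
\end{equation}
Hence $L(D)=\sum_{i=2}^kh_{i,\{1,\dots,i-1\}}(D)$ is Lipschitz and at most $k\|D\|$. The map $\tau:\MM_k\to\KK$ is continuous, as one sees by matching the segments $[x_1,x_i]$ of two trees linearly.

Call a subtree \emph{finite} if it is spanned by finitely many points. The following properties of a finite subtree $R$ are immediate from the definition of the move.
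\begin{enumerate}[label=(\textbf{P.\arabic*})]
\item\label{P1} If $u\notin R$, then $r^{u,v}=r$ on $R$.
\item\label{P2} If $u,v\in R$, then $R$ is a finite subtree of $\T^{u,v}$. Its metric is obtained by performing the move inside $R$, and its length measure is unchanged.
\end{enumerate}
Define a kernel from $\MM_{k+1}$ to $\MM_k$ by
\[
K\varphi(D)=\int_{\spn{x_1,\dots,x_k}}\varphi\big((r^{u,x_{k+1}}(x_i,x_j))_{i,j\le k}\big)\,\lambda(\dd u).
\]
Its total mass is $L(D|_k)$.

\begin{lemma}\label{lem:K}
The map $D\mapsto K(D,\cdot)$ is weakly continuous. Moreover, $K(D,\{\|D'\|\le B\})\le k^2B$ for all $D$ and $B$.
\end{lemma}

\begin{proof}
Apart from finitely many exceptions, a point $u\in\spn{x_1,\dots,x_k}$ splits the indices into a nonempty proper subset $I$ of $\{1,\dots,k\}$ and its complement $J$ in $\{1,\dots,k+1\}$. The points giving a fixed $I$ form the segment between the trees spanned by $I$ and by $J$. Its length is
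\[
\ell_I(D)=\tfrac12\min_{i,i'\in I,\ j,j'\in J}(D_{ij}+D_{i'j'}-D_{ii'}-D_{jj'})^+ .
\]
Suppose that $u$ is at distance $z$ from the tree spanned by $J$. The move replaces $D_{ij}$ by $h_{i,J}(D)-z+D_{k+1,j}$ for $i\in I$ and $j\in J$, and leaves the distances within $I$ and within $J$ unchanged. Calling the new $k\times k$ matrix $D^{I,z}$, we have
\[
K\varphi(D)=\sum_I\int_0^{\ell_I(D)}\varphi(D^{I,z})\,\dd z.
\]
This proves continuity. If $\|D^{I,z}\|\le B$, then $u$ is within distance $B$ of some $x_i$ with $i\le k$. For each $i$, such points of $\spn{x_1,\dots,x_k}$ have total length at most $kB$.
\end{proof}

Let $D^k$ be the distance matrix of the first $k$ points of a sample from $\T$. For a polynomial $F$, property \ref{P1} gives
\begin{equation}\label{eq:AF}
AF(\T)=\E\big[K\varphi(D^{k+1})-L(D^k)\varphi(D^k)\big],
\end{equation}
provided that $\T\in\TT_1$ or $F\in\cF$. If $\varphi$ vanishes outside $\{\|D\|\le B\}$, then Lemma \ref{lem:K} gives
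\begin{equation}\label{eq:bounded}
\sup_{\T\in\TT}\int|F(\T')-F(\T)|\,\kappa(\T,\dd\T')\le2k^2B\|\varphi\|_\infty.
\end{equation}

We next pass from distance matrices to tree-valued paths. An \emph{evolving tree} on $[0,t]$ is a random probability space $(E,\mu)$ with measurable pseudo-metrics $(r_s)_{s\le t}$ that satisfy the four-point condition. We require that $s\mapsto r_s(x,y)$ is c\`adl\`ag, and that $\bar r=\sup_{s\le t}r_s$ is finite and separable. Let $X_s\in\TT$ be the tree spanned by $(E,r_s,\mu)$.

For an independent sample $x_1,x_2,\dots$ from $\mu$, put $D^k_s=(r_s(x_i,x_j))_{i,j\le k}$. Let $\delta_k$ be the Prokhorov distance, with respect to $\bar r$, between $\mu$ and the empirical measure of $x_1,\dots,x_k$. Then
\begin{equation}\label{eq:approx}
\sup_{s\le t}d_{\rm GP}\big(X_s,\tau(D_s^k)\big)\le\delta_k.
\end{equation}
By separability, $\delta_k\to0$ almost surely. In particular, $X$ is c\`adl\`ag.

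\begin{lemma}\label{lem:lift}
Consider evolving trees $X^N$ and $X$ on $[0,t]$. Suppose that $D^{N,k}\Rightarrow D^k$ in $\DD([0,t],\MM_k)$ for every $k$. Then
\begin{equation}\label{eq:delta}
\lim_{k\to\infty}\limsup_{N\to\infty}\PP(\delta^N_k>\varepsilon)=0\qquad\text{for every }\varepsilon>0,
\end{equation}
and $X^N\Rightarrow X$ in $\DD([0,t],\TT)$.
\end{lemma}

\begin{proof}
Take $q$ auxiliary sample points. Let $E'$ be the set of points at $\bar r^N$-distance at least $\varepsilon$ from all of them. The supremum is a continuous functional on $\DD([0,t],\mathbb{R})$, so
\[
\limsup_N\E\,\mu_N(E')\le\PP\Big(\min_{i\le q}\bar r(x_i,x_{q+1})\ge\varepsilon\Big).
\]
The right side tends to $0$ as $q\to\infty$.

Partition the complement of $E'$ into $q$ cells of $\bar r^N$-diameter at most $2\varepsilon$. Let $Y$ be the sum over the cells of the absolute differences between their masses and their empirical frequencies in an independent sample of size $k$. Then $\E Y\le\sqrt{q/k}$, and $\delta_k^N\le2\varepsilon+\mu_N(E')+Y$. This proves \eqref{eq:delta}. The last claim follows from \eqref{eq:approx}, the continuity of $\tau$ and \cite[Theorem 3.2]{Bi}.
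\end{proof}

\section{The SPR process}\label{sec:process}

\subsection{Construction}

Fix $\T\in\TT_1$. Consider a Poisson point process on $(0,\infty)\times\T\times\T$ with intensity $\dd s\,\lambda(\dd u)\mu(\dd v)$. We call its atoms $(s,u,v)$ \emph{marks}, and we call $u$ the \emph{cut point} of the mark. Almost surely, the marks have distinct times.

Fix $t>0$ and consider only the marks with $s\le t$. A finite subtree $R$ is \emph{autonomous} if there are finitely many marks with $u\in R$, and each of them has $v\in R$.

Since $W(\T)<\infty$, dominated convergence gives a finite subtree $S_0$ with
\begin{equation}\label{eq:S0}
\int r(v,S_0)\,\mu(\dd v)\le\frac1{2t}.
\end{equation}

\begin{lemma}\label{lem:auto}
Each fixed finite subtree $S\supseteq S_0$ is almost surely contained in an autonomous tree $\bar S$, and $\E\lambda(\bar S)\le2\lambda(S)$.
\end{lemma}

\begin{proof}
Let $\gamma(v)$ be the segment from $v$ to $S$, and put $\beta=t\int\lambda(\gamma(v))\,\mu(\dd v)$. By \eqref{eq:S0}, $\beta\le1/2$. A \emph{chain} of length $n$ is a sequence of $n$ distinct marks with $u_1\in S$ and $u_{i+1}\in\gamma(v_i)$ for $i<n$. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expected number of such chains is $t\lambda(S)\beta^{n-1}$. The expected sum of $\lambda(\gamma(v_n))$ over these chains is $\lambda(S)\beta^n$.

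Let $\bar S$ be the union of $S$ and the segments $\gamma(v)$, over all marks that end a chain. This is a finite subtree, with expected length at most $2\lambda(S)$. Every mark with cut point in $\bar S$ ends a chain, so $\bar S$ is autonomous.
\end{proof}

On an autonomous tree $R$, define $r_s$ by performing, in chronological order, the moves given by the marks up to time $s$ with cut point in $R$. By \ref{P1} and \ref{P2}, the definitions for two autonomous trees $R\subseteq R'$ agree on $R$. A nonempty intersection of two autonomous trees is autonomous. Thus $r_s(x,y)$ is well defined whenever $x$ and $y$ lie in a common autonomous tree, and it depends only on the marks up to time $s$.

Say that $x$ and $y$ are in the same \emph{piece} if $[x,y]$ contains no cut point. The piece of a given root is the state at time $t$ of the pruning process of \cite{LVW} with pruning measure $\lambda$. Let $\T^\circ$ be the union of the pieces of positive mass. There are countably many of these.

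We claim that $\mu(\T^\circ)=1$ almost surely. Let $x_1,x_2,\dots$ be a sample from $\mu$, independent of the marks. Then $\inf_{j\ge2}r(x_1,x_j)=0$, and $x_1,x_j$ are in the same piece with conditional probability $e^{-tr(x_1,x_j)}$. So the piece of $x_1$ almost surely contains another sample point. It therefore has positive mass, which proves the claim.

Every finite subset of $\T^\circ$ lies in an autonomous tree. Indeed, each of its points is in the piece of some sample point. Apply Lemma \ref{lem:auto} to the tree spanned by $S_0$ and these sample points, and then add the connecting segments, which contain no cut points.

Hence $r_s$ is a metric on $\T^\circ$ that satisfies the four-point condition and agrees with $r$ on each piece. In particular, $\bar r$ is finite and separable. So $(\T^\circ,\mu,(r_s)_{s\le t})$ is an evolving tree, and it defines a c\`adl\`ag process $(X_s)_{s\le t}$. By Lemma \ref{lem:auto} and \eqref{eq:S0},
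\begin{equation}\label{eq:moment}
\E\sup_{s\le t}L(D^k_s)\le2\lambda(S_0)+k/t.
\end{equation}
Taking $k=2$ shows that $\sup_{s\le t}W(X_s)<\infty$ almost surely. The construction is consistent in $t$, so it defines $X$ on $[0,\infty)$, with values in $\TT_1$. By \eqref{eq:approx}, $X$ has no fixed times of discontinuity. For a random initial tree, we first condition on that tree.

\subsection{Decomposition at the last cut}

Let $R^k_s$ be the subtree spanned by $x_1,\dots,x_k$ for the metric $r_s$. It is a subset of every autonomous tree containing these points, and $\lambda(R_s^k)=L(D_s^k)$. Call a mark $(s,u,v)$ a \emph{$k$-cut} if $u\in R^k_{s-}$. There are finitely many $k$-cuts in a bounded time interval, and $R^k$ and $D^k$ are constant between them. At a $k$-cut, $D^k$ jumps to the distance matrix for $(r_{s-})^{u,v}$.

Let $H_s(v,D')\ge0$ be predictable for the filtration generated by $x_1,\dots,x_k$ and the marks. In the compensation formula, the integral over $v$ can be written as an expectation over $x_{k+1}$. This gives
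\begin{equation}\label{eq:comp}
\E\sum_{k\text{-cuts }(s,u,v),\ s\le t}H_s(v,D^k_s)
=\int_0^t\E\int K(D_s^{k+1},\dd D')\,H_s(x_{k+1},D')\,\dd s.
\end{equation}

Let $\Phi\ge0$ be a measurable function on $\DD([0,t],\MM_k)$. For $D\in\MM_k$, viewed also as a constant path, put
\[
\cK_0\Phi(D)=e^{-tL(D)}\Phi(D).
\]
For $0<s<t$ and $\omega\in\DD([0,s],\MM_{k+1})$, put
\[
\cK_s\Phi(\omega)=\int K(\omega_s,\dd D')\,e^{-(t-s)L(D')}\,\Phi(\omega|_k*_sD').
\]
Here $\omega|_k*_sD'$ is the path that follows $\omega|_k$ on $[0,s)$ and equals $D'$ on $[s,t]$. Paths are tacitly restricted to the appropriate time interval.

Given the past at time $s$, there is no $k$-cut in $(s,t]$ with probability $e^{-(t-s)L(D^k_s)}$. Decomposing at the last $k$-cut and using \eqref{eq:comp}, we obtain
\begin{equation}\label{eq:last}
\E\Phi(D^k)=\E\,\cK_0\Phi(D_0^k)+\int_0^t\E\,\cK_s\Phi(D^{k+1})\,\dd s.
\end{equation}
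The next lemma says that the laws of the $D^k$ are the minimal solution of these equations. Define measures on $\DD([0,t],\MM_k)$ by $Q^0_{k,t}=0$ and
\begin{equation}\label{eq:Q}
Q^{n+1}_{k,t}(\Phi)=\E\,\cK_0\Phi(D_0^k)+\int_0^tQ^n_{k+1,s}(\cK_s\Phi)\,\dd s.
\end{equation}

\begin{lemma}\label{lem:min}
For all $k$, $t$ and $\Phi\ge0$, we have $Q^n_{k,t}(\Phi)\uparrow\E\Phi(D^k)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Put $M(x_1,\dots,x_k;t)=0$ if there is no $k$-cut strictly before $t$. Otherwise, let $(s,u,v)$ be the last one, and put
\[
M(x_1,\dots,x_k;t)=1+M(x_1,\dots,x_k,v;s).
\]
Take an autonomous tree containing $x_1,\dots,x_k$. By induction, it contains the points $u$ and $v$ of every mark used in this recursion. The times of these marks strictly decrease, so $M$ is finite almost surely.

The variable $M(x_1,\dots,x_k,v;s)$ depends only on the marks before time $s$. So \eqref{eq:comp} and induction on $n$ give
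\[
Q^n_{k,t}(\Phi)=\E\big[\Phi(D^k);\,M(x_1,\dots,x_k;t)<n\big].
\]
The claim follows by monotone convergence.
\end{proof}

A \emph{test functional} is a bounded function $\Phi\ge0$ on $\DD([0,t],\MM_k)$ that is Lipschitz and vanishes when $\sup_s\|\omega_s\|>B$, for some finite $B$. We use a Skorokhod metric that is bounded by the uniform distance. Every nonnegative continuous function is an increasing limit of test functionals.

\begin{proposition}\label{prop:criterion}
Let $X^N$ be evolving trees on every bounded time interval, and suppose that $X^N_0\Rightarrow X_0$ in $\TT$. Suppose that, for all $k$, $t$ and test functionals $\Phi$,
\begin{equation}\label{eq:star}
\E\Phi(D^{N,k})\ge\E\,\cK_0\Phi(D_0^{N,k})+\int_0^t\E\,\cK_s\Phi(D^{N,k+1})\,\dd s-o(1).
\end{equation}
Then $D^{N,k}\Rightarrow D^k$ in $\DD([0,t],\MM_k)$ for all $k$ and $t$, and $X^N\Rightarrow X$ in $\DD([0,\infty),\TT)$.
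\end{proposition}

\begin{proof}
We show by induction on $n$ that
\[
\liminf_N\E\Phi(D^{N,k})\ge Q^n_{k,t}(\Phi)
\]
for all $k$, $t$ and all continuous $\Phi\ge0$. This is trivial for $n=0$. In the induction step, we may assume by monotone convergence that $\Phi$ is a test functional. Then $\cK_s\Phi$ is nonnegative and continuous, by Lemma \ref{lem:K}. The step follows from \eqref{eq:star}, Fatou's lemma and \eqref{eq:Q}.

By Lemma \ref{lem:min}, $\liminf_N\E\Phi(D^{N,k})\ge\E\Phi(D^k)$ for all continuous $\Phi\ge0$. This is convergence in distribution. Lemma \ref{lem:lift}, applied for every $t$, gives the last claim.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $(\pi_t)_{t\ge0}$ be a measurable family of probability measures on $\TT$, with $\pi_0(\TT_1)=1$, such that
\[
\pi_t(F)=\pi_0(F)+\int_0^t\pi_s(AF)\,\dd s\qquad\text{for all }F\in\cF.
\]
Then $\pi_t$ is the law of $X_t$ when $X_0$ has law $\pi_0$.
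\end{proposition}

\begin{proof}
Let $\rho_t^k$ be the annealed law of the $k\times k$ distance matrix under $\pi_t$. By \eqref{eq:AF},
\[
\rho^k_t=\rho_0^k+\int_0^t\big(\rho_s^{k+1}K-L\rho_s^k\big)\,\dd s
\]
as measures on each compact subset of $\MM_k$. On such a set $L$ is bounded, and $\rho_s^{k+1}K$ has bounded mass by Lemma \ref{lem:K}. Variation of constants therefore gives
\[
\rho_t^k=e^{-tL}\rho_0^k+\int_0^te^{-(t-s)L}\big(\rho^{k+1}_sK\big)\,\dd s.
\]
Comparing with \eqref{eq:Q}, we see by induction that $\rho_t^k$ dominates the time-$t$ marginal of $Q^n_{k,t}$ for every $n$. By Lemma \ref{lem:min}, it dominates the law of $D_t^k$. Both are probability measures, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:process}}\label{sec:pfprocess}

\paragraph{The martingale problem.}
Let $F$ be any polynomial, and let $Z$ be a bounded function of the marks up to time $s_0<t$. By \eqref{eq:moment}, we may use \eqref{eq:comp} with
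\[
H_s(v,D')=Z\one_{\{s>s_0\}}\big(\varphi(D')-\varphi(D^k_{s-})\big).
\]
Integrating out the sample points and using \eqref{eq:AF}, we get
\begin{equation}\label{eq:mp}
\E\Big[Z\Big(F(X_t)-F(X_{s_0})-\int_{s_0}^tAF(X_s)\,\dd s\Big)\Big]=0.
\end{equation}
So $X$ solves the martingale problem.

By Proposition \ref{prop:unique}, any solution with initial law on $\TT_1$ has the same one-dimensional laws as $X$, and these laws are again carried by $\TT_1$. Uniqueness in law and the Markov property follow from \cite[Theorem 4.4.2]{EK}.

If $\T_N\to\T$ in $\TT_1$, then the processes started from $\T_N$ satisfy \eqref{eq:star}, by \eqref{eq:last}. Proposition \ref{prop:criterion} gives continuity in the initial state. Together with right-continuity of the paths, this gives the strong Markov property.

\paragraph{The Evans--Winter process.}
Let $\bP$ be the law of the Brownian CRT, and put $J(\dd\T,\dd\T')=\bP(\dd\T)\kappa(\T,\dd\T')$. Evans and Winter \cite[Sections 5--7]{EW} show that $J$ is symmetric. They construct a conservative $\bP$-symmetric Markov process on $\KK$ with Dirichlet form
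\[
\mathcal{E}(F,G)=\frac12\int\big(F(\T')-F(\T)\big)\big(G(\T')-G(\T)\big)\,J(\dd\T,\dd\T').
\]
We normalise the form so that the jump kernel is $\kappa$; another constant would only change the unit of time. The domain contains the bounded functions that are Lipschitz for their weighted Gromov--Hausdorff distance $\Delta$. Since $\bP$ is carried by trees with full support, we may regard it as a law on $\KK$ or on $\TT$.

If $\Delta(\T,\T')<\varepsilon$, there is a map $\T\to\T'$ with distortion at most $\varepsilon$ that sends $\mu$ to within Prokhorov distance $\varepsilon$ of $\mu'$. Samples of size $k$ can then be coupled so that their distance matrices differ by at most $3\varepsilon$, with probability at least $1-k\varepsilon$. Hence $\cF$ is contained in the domain.

For $F\in\cF$, the symmetry of $J$ and \eqref{eq:bounded} give $\mathcal{E}(F,G)=-\bP(G\,AF)$ for bounded $G$ in the domain. By truncation, this holds for all $G$ in the domain. So the generator of their semigroup $(\tilde P_t)$ extends $(A,\cF)$.

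For a bounded probability density $g$, the measures $\pi_t=(\tilde P_tg)\,\bP$ thus satisfy the hypothesis of Proposition \ref{prop:unique}. It follows that $(\tilde P_t)$ is the semigroup of $X$ on $L^2(\bP)$. In particular, the two processes started from $\bP$ have the same finite-dimensional laws.\qed

\section{Proof of Theorem \ref{thm:limit}}\label{sec:pflimit}

We write $a=a_N$ and $m=m_N$, and assume that $a\le1$. Label the edges by $1,\dots,m$, and carry the labels through the moves as follows. In a switch, each new edge takes the label of the edge it replaces. In a nontrivial SPR move, let $g$ be the edge at $w$ that leads towards $f$. The merged edge keeps the label other than $g$, and the two halves of $f$ receive the labels $f$ and $g$. We say that a ring \emph{involves} $e$ and $f$, and also $g$ in a nontrivial SPR move.

The labels, with the uniform measure and the distances between midpoints of edges in $X_s^N$, form an evolving tree. It is within $O(a)$ of $X^N_s$ in the GHP distance, uniformly in $s$. Let $D^{N,k}$ be the distance matrix process of $k$ independent uniform labels. Let $H^N_k$ be the supremum over $s\le t$ of the Hausdorff distance between $X_s^N$ and the subtree spanned by these $k$ midpoints.

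\begin{proposition}\label{prop:discrete}
Under the assumptions on $a_N$ and $m_N$ in Theorem \ref{thm:limit}, the processes $D^{N,k}$ satisfy \eqref{eq:star}.
\end{proposition}

\begin{proposition}\label{prop:haus}
Under the assumptions of Theorem \ref{thm:limit}(ii), for all $t,\varepsilon>0$,
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\PP(H_k^N>\varepsilon)=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Part (i) follows from Propositions \ref{prop:criterion} and \ref{prop:discrete}.

For (ii), define $H_k$ for $X$ in the same way as $H_k^N$. For $l>k$, consider the supremum over $s\le t$ of the Hausdorff distance between the subtrees spanned by the first $k$ and the first $l$ sample points. By \eqref{eq:h}, this is a continuous functional of the path $D^l$. For $X^N$ it is at most $H^N_k$, and for $X$ it increases to $H_k$ as $l\to\infty$. Therefore
\[
\PP(H_k>\varepsilon)\le\limsup_N\PP(H_k^N>\varepsilon).
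\]
By Proposition \ref{prop:haus} and monotonicity, $H_k\to0$ almost surely.

Thus every $X_s$ is compact, and $\tau(D_s^k)\to X_s$ in $\KK$ uniformly in $s\le t$. So $X$ is c\`adl\`ag in $\KK$. The GHP distance between $X^N_s$ and $\tau(D_s^{N,k})$ is at most $H_k^N+\delta_k^N+a$. We conclude from Proposition \ref{prop:haus}, \eqref{eq:delta}, the continuity of $\tau$ and \cite[Theorem 3.2]{Bi}.
\end{proof}

It remains to prove the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:discrete}]
Fix $k$, $t$ and a test functional $\Phi$ that vanishes when $\sup_s\|\omega_s\|>B$. Constants may depend on these data.

At a given time, let $D$ be the distance matrix of the $k$ sampled edges, and let $R$ be the edge set of the smallest subtree containing them. Then $\big|a|R|-L(D)\big|\le ka$. Call a ring a \emph{$k$-cut} if $e\in R$ in the SPR chain, or if $\{e,f\}$ meets $R$ in the switch chain.

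Call an edge $f$ \emph{admissible} if it is not sampled (SPR chain), or if $f\notin R$ (switch chain). Call $(e,f)$ \emph{regular} if $f$ is admissible, $e\in R$, and $e$ shares no vertex with $f$ or with a sampled edge. The definitions of the chains give the following facts.
\begin{enumerate}[label=(\textbf{R.\arabic*})]
\item\label{R1} Each edge is involved at rate at most $6a$, and $k$-cuts occur at rate at most $a|R|$.
\item\label{R2} Consider a ring that is not a $k$-cut and involves no sampled edge. It changes $|R|$ by at most $1$ and each entry of $D$ by at most $a$. If it involves no edge of $R$, it changes neither.
\item\label{R3} Let $(e,f)$ be regular, and let $D^{e,f}$ be the matrix after this ring. Then $D^{e,f}$ is within $O(a)$ of the matrix for $r^{u,v}$, where $u$ is any interior point of $e$ and $v$ is the midpoint of $f$.
\end{enumerate}
For \ref{R1}, note that $g$ is adjacent to $e$, and that an edge of a binary tree has at most four neighbours. For \ref{R2} and \ref{R3} in the SPR chain, the only changes besides the displacement of the pruned subtree are the contraction of $g$ and the subdivision of $f$. In the switch chain, a ring that is not a $k$-cut leaves $R$ intact. In a regular switch, the subtree beyond $f$ contains no sampled edge, and the subtree beyond $e$ takes its place.

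\smallskip\noindent\emph{Step 1: intervals without $k$-cuts.}
Start from a state with $\|D\|\le B$, and let $h\le t$. We claim that, with probability at least
\begin{equation}\label{eq:survive}
e^{-hL(D)}-O(\sqrt a),
\end{equation}
there is no $k$-cut during $[0,h]$ and the matrix stays within $\sqrt a$ of $D$.

Let $T_1$ be the time of the first $k$-cut. Let $T_2$ be the first time at which a sampled edge is involved, or at which the number of rings that have involved an edge of the current set $R$ reaches $a^{-1/2}$. Before $T_1\wedge T_2$, fact \ref{R2} shows that the matrix is within $\sqrt a$ of $D$ and that $a|R|\le L(D)+O(\sqrt a)$. By \ref{R1},
\[
\PP(T_1>T_2\wedge h)\ge e^{-hL(D)-O(\sqrt a)}.
\]
Also by \ref{R1}, up to time $t\wedge T_1\wedge T_2$ the expected number of rings involving a sampled edge is $O(a)$, and the expected number involving an edge of $R$ is $O(1)$. Markov's inequality gives $\PP(T_2\le t\wedge T_1)=O(\sqrt a)$. This proves the claim.

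\smallskip\noindent\emph{Step 2: the last $k$-cut.}
Put
\[
\Psi_s(D')=e^{-(t-s)L(D')}\,\Phi(D^{N,k}*_sD').
\]
This function is bounded and Lipschitz in $D'$, uniformly in $s$ and in the past. It vanishes if $\|D'\|>B$ or $\|D^{N,k}_{s-}\|>B$.

Decompose according to the last $k$-cut in $[0,t]$. For a lower bound, keep the event that there is no $k$-cut, and the events that the last one is a regular ring at a time $s$ with $\|D_{s-}^{N,k}\|\le B$. Such rings have bounded total rate. The Markov property, \eqref{eq:survive} and the Lipschitz property of $\Phi$ give
\begin{equation}\label{eq:disc}
\E\Phi(D^{N,k})\ge\E\,\cK_0\Phi(D_0^{N,k})
+\int_0^t\E\Big[\one_{\{\|D_s^{N,k}\|\le B\}}\frac am\sum_{(e,f)\text{ regular}}\Psi_s(D^{e,f})\Big]\dd s-O(\sqrt a).
\end{equation}

Suppose that $\|D_s^{N,k}\|\le B$, and fix an admissible $f$. The degrees in $R$ are at most $k$, so $(e,f)$ is regular for all but $O(1)$ edges $e\in R$. By \ref{R3},
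\[
a\sum_{e:\,(e,f)\text{ regular}}\Psi_s(D^{e,f})=K\Psi_s(D^{[f]})+O(a),
\]
where $D^{[f]}\in\MM_{k+1}$ is the current distance matrix of the sampled edges and $f$. The right side is bounded.

The proportion of inadmissible edges is at most $k/m$ for the SPR chain, and is $|R|/m=O(1/(am))$ for the switch chain. In both cases it tends to $0$. Finally, averaging over all $f$ is the same as taking the expectation over the $(k+1)$-th sampled label. So the integral in \eqref{eq:disc} equals $\int_0^t\E\,\cK_s\Phi(D^{N,k+1})\,\dd s+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:haus}]
The idea is that a long branch of small mass persists for a while once it appears, and stationarity bounds the total time for which such branches exist. We use that a path remains a path as long as none of its edges is involved in a ring.

\smallskip\noindent\emph{Step 1: the diameter.}
Let $B\ge1$. At the first time when the diameter is at least $B$, choose a path with $\lceil B/a\rceil$ edges. By \ref{R1}, it survives for a further time $1/B$ with probability at least $e^{-12}$. By stationarity,
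\[
\frac{e^{-12}}B\,\PP\Big(\sup_{s\le t}\diam X_s^N\ge B\Big)\le(t+1)\,\PP(\diam X_0^N\ge B).
\]
Uniform integrability now gives, for every $t$,
\begin{equation}\label{eq:diam}
\lim_{B\to\infty}\sup_N\PP\Big(\sup_{s\le t}\diam X_s^N\ge B\Big)=0.
\end{equation}

\smallskip\noindent\emph{Step 2: thin branches.}
Fix $\delta\in(0,1]$ and put $n=\lceil\delta/a\rceil$. Call a tree \emph{$\eta$-thin} if it has a path of edges $b_0,\dots,b_n$ such that at most $\eta m$ edges lie on the same side of $b_0$ as $b_1$. An $\eta$-thin tree contains a ball of radius $\delta$ and mass at most $\eta$. Since $X_0^N$ converges in $\KK$ to a tree with full support,
\begin{equation}\label{eq:static}
\lim_{\eta\to0}\limsup_N\PP(X_0^N\text{ is $\eta$-thin})=0.
\end{equation}

Start from an $\eta$-thin tree, with such a path. Let $T_1$ be the first time at which an edge of the path is involved, and let $T_2$ be the first time at which the diameter is at least $B$. Before $T_1$, let $Y_s$ be the proportion of edges on the $b_1$-side of $b_0$. From $T_1$ on, put $Y_s=0$.

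The process $Y$ can increase only at a ring with $f$ on the $b_1$-side and $e$ on the other side. It then increases by at most $(n_e+2)/m$, where $n_e$ is the number of edges that $e$ separates from $b_0$. Before $T_2$ we have $\sum_en_e\le mB/a$. So the drift of $Y$ before $T_2$ is at most
\[
\frac am\cdot mY_s\cdot\Big(\frac Ba+2\Big)\le(B+2)Y_s.
\]
Hence $e^{-(B+2)s}Y_s$, stopped at $T_2$, is a nonnegative supermartingale.

The edges of the path are involved at total rate at most $6a(n+1)\le18$. Choose $h\in(0,1]$ with $e^{(B+2)h}\le2$ and $e^{-18h}\ge3/4$. By the maximal inequality, with probability at least $1/2$ we have $T_1>h$ and $Y\le8\eta$ on $[0,h\wedge T_2]$. On this event, either $T_2\le h$ or the tree is $8\eta$-thin throughout $[0,h]$. The strong Markov property and stationarity give
\[
\tfrac12\,\PP(X_s^N\text{ is $\eta$-thin for some }s\le t)
\le\PP\Big(\sup_{s\le t+1}\diam X^N_s\ge B\Big)+\frac{t+1}h\,\PP(X_0^N\text{ is $8\eta$-thin}).
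\]
Let $N\to\infty$, then $\eta\to0$, and then $B\to\infty$. By \eqref{eq:diam} and \eqref{eq:static},
\begin{equation}\label{eq:thin}
\lim_{\eta\to0}\limsup_N\PP(X_s^N\text{ is $\eta$-thin for some }s\le t)=0.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Suppose that $\delta_k^N<\delta\wedge\eta$ and $H_k^N>2\delta+4a$. At some time $s\le t$, some vertex is then at distance more than $2\delta+3a$ from the sampled subtree. Let $b_0,\dots,b_n$ be the last $n+1$ edges of the path from that subtree to this vertex. The $b_1$-side of $b_0$ is at distance more than $\delta$ from all sample points, so its mass is less than $\eta$. Thus $X^N_s$ is $\eta$-thin. Since $\delta$ is arbitrary, the proposition follows from \eqref{eq:delta} and \eqref{eq:thin}.
\end{proof}

\section{Proof of Theorem \ref{thm:rev}}\label{sec:pfrev}

\subsection{The ICRT and its reversibility}\label{sec:icrt}

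We recall the line-breaking construction of \cite{AP00,CP}. Let $\theta\in\Theta$. Take a Poisson process of intensity $\theta_0^2$ on $\{(y,z):0<z<y\}$, and call each $y$ a \emph{breakpoint} with \emph{joinpoint} $z$. Independently, for each colour $i\ge1$, take a Poisson process of rate $\theta_i$ on $(0,\infty)$. All its points except the first are breakpoints, and the first point is their common joinpoint.

Let $y_1<y_2<\cdots$ be all the breakpoints. Start with $[0,y_1]$, and successively attach each segment $(y_j,y_{j+1}]$ at the joinpoint of $y_j$. Let $D^\theta$ be the infinite distance matrix of the points $0,y_1,y_2,\dots$ in the resulting tree. It is exchangeable, by Lemma \ref{lem:line}.

For $\theta\in\Theta^*$, the empirical measures of the $y_j$ converge almost surely on the completed tree, and the limit makes it a continuum tree \cite[Theorem 3.1 and Proposition 3.2]{BR1}. This is the ICRT. By exchangeability, its annealed distance matrix has the law of $D^\theta$. It lies in $\TT_1$ almost surely, because
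\[
\PP(y_1>x)\le\min\big\{e^{-\theta_0^2x^2/2},\,(1+\theta_1x)e^{-\theta_1x}\big\}.
\]

\begin{proof}[Proof that (c) implies (a)]
It suffices to treat $\pi=\bP_\theta$. Suppose first that $\|\theta\|=1$. We use the following result of Blanc-Renaudie \cite[Theorem 1.1]{BR2}. Consider uniform rooted trees on $n$ labelled vertices with prescribed numbers of children $d_1\ge d_2\ge\cdots$, and put $\sigma^2=\sum_id_i(d_i-1)$. Suppose that $d_1/n\to0$, that the number of leaves diverges, and that $d_i/\sigma\to\theta_i$ for every $i\ge1$. Then these trees, with the uniform measure and with distances multiplied by $\sigma/n$, converge in distribution in $\TT$ to $\bP_\theta$.

Take the sequences \eqref{eq:degrees}. Add $N^2$ vertices with one child, and as many leaves as are needed. Then $\sigma\sim N$ and $n\ge N^2$, so the hypotheses hold. Attaching an extra leaf to the root gives a uniform unrooted tree with prescribed degrees and $n$ edges. Its law is reversible for the switch chain.

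With $a_N=\sigma/n$, we have $a_N\to0$ and $a_Nn\to\infty$. By Theorem \ref{thm:limit}(i), $(X_0^N,X_t^N)\Rightarrow(X_0,X_t)$, where $X_0$ has law $\bP_\theta$. So the law of $(X_0,X_t)$ is symmetric. For general $\theta$, use the degrees for $\theta/\|\theta\|$ and divide $a_N$ by $\|\theta\|$.
\end{proof}

\subsection{Locating a move from its outcome}

\begin{proof}[Proof that (a) implies (b)]
Put $J(\dd\T,\dd\T')=\pi(\dd\T)\kappa(\T,\dd\T')$. Let $\Lambda$ be the measure $\pi(\dd\T)\lambda(\dd u)$ on isometry classes of pointed trees.

\smallskip\noindent\emph{Step 1: $J$ is symmetric off the diagonal.}
Let $\mathcal{A}$ be the algebra generated by $\cF$ and the constants. Its elements are polynomials, and for each of them the left side of \eqref{eq:bounded} is finite. The semigroup of $X$ on $L^2(\pi)$ is self-adjoint and strongly continuous. By \eqref{eq:mp}, its generator extends $(A,\mathcal{A})$. Hence $\pi(G\,AF)=\pi(F\,AG)$ for $F,G\in\mathcal{A}$. This says that
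\[
\int\big(H(\T,\T')-H(\T',\T)\big)\,J(\dd\T,\dd\T')=0
\]
for $H(\T,\T')=G(\T)F(\T')$, the integral being absolutely convergent.

By linearity, the identity also holds for
\[
H(\T,\T')=\big(F_0(\T')-F_0(\T)\big)^2G(\T)F(\T'),\qquad F_0\in\cF.
\]
By a monotone class argument, the finite measure $(F_0(\T')-F_0(\T))^2J(\dd\T,\dd\T')$ is symmetric. Countably many $F_0$ separate the points of $\TT$, so $J$ is symmetric off the diagonal.

\smallskip\noindent\emph{Step 2: recovering the cut and the graft.}
A continuum tree has countably many branch points. They are dense in every nondegenerate segment, because a small ball around an interior point of the segment has positive mass and so contains a leaf. Let $Z(\T)$ be the countable set of distances between branch points of $\T$.

Given two continuum trees $\T$ and $\T'$, call $w\in\T'$ a \emph{seam relative to $\T$} if $w$ has degree two and, for all branch points $b,c$ of $\T'$,
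\[
r'(b,c)\notin Z(\T)\quad\Longleftrightarrow\quad w\in[b,c].
\]
If $w$ has degree two and $w'\neq w$, then there are branch points $b,c$ such that $[b,c]$ contains $w$ but not $w'$. So there is at most one seam.

When the seam $w$ exists, let $\Xi(\T,\T')$ be the class of the pointed tree $(\T',w)$. This map is measurable. Indeed, the branch points are almost surely the medians of triples of sample points, so being a seam is a Borel condition on $(\T,(\T',w))$. Forgetting $w$ is injective on this Borel set, and so has a Borel inverse by the Lusin--Souslin theorem.

Now let $\T'=\T^{u,v}$. For $\lambda\otimes\mu$-almost every $(u,v)$, the point $u$ has degree two and $v$ is a leaf. Then $\T'$ is a continuum tree with the same branch points as $\T$, and $v$ has degree two in $\T'$. Distances between branch points on the same side of $v$ in $\T'$ belong to $Z(\T)$. The distance between branch points on opposite sides has the form $r(b,u)+r(v,c)$. For fixed $v,b,c$, this number belongs to $Z(\T)$ only for a $\lambda$-null set of $u$, because spheres are $\lambda$-null.

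Thus, for almost every $(u,v)$, the point $v$ is the seam of $\T'$ relative to $\T$. In particular $\T'\neq\T$, so $J$ is symmetric.

By this symmetry, for almost every $(\T,u,v)$ the tree $\T$ also has a seam $w$ relative to $\T'$. We claim that $w=u$. Otherwise, choose branch points $b,c$ of $\T$ such that $[b,c]$ contains $w$ but not $u$. By \ref{P1}, $r(b,c)=r^{u,v}(b,c)\in Z(\T')$, which is a contradiction. Therefore, almost everywhere,
\[
(\T^{u,v},v)=\Xi(\T,\T')\qquad\text{and}\qquad(\T,u)=\Xi(\T',\T).
\]
Let $\mathsf{R}$ be the Markov kernel that sends $(\T,u)$ to $(\T^{u,v},v)$, where $v$ has law $\mu$. The symmetry of $J$ gives $\Lambda\mathsf{R}=\Lambda$.

\smallskip\noindent\emph{Step 3: iteration.}
Regard $(\T,u)$ as an unordered pair of pointed trees, the closures of the two components of $\T\setminus\{u\}$. Let their masses be $p$ and $1-p$, where $0<p<1$. The kernel $\mathsf{R}$ chooses one part with probability equal to its mass, and resamples its distinguished point from its normalised measure.

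Let $\mathsf{G}$ be the kernel in (b), which resamples both points. Then $\mathsf{R}^n\ge(1-p^n-(1-p)^n)\mathsf{G}$. Since $\Lambda\mathsf{R}^n=\Lambda$, monotone convergence gives $\Lambda\ge\Lambda\mathsf{G}$.

The measure $\Lambda$ may be infinite, so equality needs an argument. Since $\int2p(1-p)\,\dd\lambda=W(\T)$, the set
\[
U_n=\{p(1-p)\ge1/n,\ W\le n\}
\]
has finite $\Lambda$-measure. Put $V_n=\{\mathsf{G}(\cdot,U_n)\ge1/2\}$. Membership of $V_n$ depends only on the two parts without their distinguished points. Hence
\[
\Lambda\mathsf{G}(V_n)=\Lambda(V_n)\le2\Lambda\mathsf{G}(U_n)\le2\Lambda(U_n)<\infty.
\]
So $\Lambda$ and $\Lambda\mathsf{G}$ agree on $V_n$. Every gluing of the two parts has finite mean distance, so the sets $V_n$ increase to a set of full measure for both. Thus $\Lambda=\Lambda\mathsf{G}$.
\end{proof}

\subsection{The law of the sampled subtrees}

A \emph{shape} is a finite leaf-labelled tree without vertices of degree two. Under $\pi$, the tree $\spn{x_1,\dots,x_N}$ almost surely has the $N$ sample points as distinct leaves. It is described by its shape and its positive edge lengths.

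\begin{lemma}\label{lem:gibbs}
Assume (b), and let $N\ge3$. Condition on the total length of $\spn{x_1,\dots,x_N}$ and on the multiset of its internal degrees. Then its shape is uniform among the shapes with these degrees. Given also the shape, its edge lengths are uniform on the simplex.
\end{lemma}

\begin{proof}
Work under $\pi(\dd\T)\lambda(\dd u)\mu^{\otimes N}(\dd\mathbf{x})$, and put $v=x_N$. By (b), we may generate the two points that are glued at $u$ as samples from the two parts. In the part that contains $v$, the gluing point and $v$ are then independent with the same law. Exchanging them shows that the measure is invariant under
\begin{equation}\label{eq:invol}
(\T,u;x_1,\dots,x_{N-1},v)\longmapsto(\T^{u,v},v;x_1,\dots,x_{N-1},u).
\end{equation}

For a shape $\bs$, let $\rho^{\bs}$ be the law of the edge lengths, restricted to the event that the shape is $\bs$. Let $f$ be the edge of leaf $N$, and let $e$ be another edge. If $u$ lies on $e$, then \eqref{eq:invol} changes $\bs$ into the shape $\bs'$ obtained by switching $e$ and $f$.

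Let $y$ be the length of $f$, and let $z$ be the distance from $u$ to the endpoint of $e$ closer to $f$. Let $\xi$ record the sum $\ell$ of the lengths of $e$ and $f$, together with all the other edge lengths. The map \eqref{eq:invol} preserves $\xi$ and exchanges $y$ and $z$. Therefore
\[
\rho^{\bs}(\dd\xi,\dd y)\,\dd z=\rho^{\bs'}(\dd\xi,\dd z)\,\dd y\qquad\text{on }\{y,z>0,\ y+z<\ell\}.
\]

Disintegrate both measures with respect to the sum of their $\xi$-marginals. For almost every $\xi$, we get finite measures $\nu,\nu'$ on $(0,\ell)$ with $\nu(\dd y)\dd z=\nu'(\dd z)\dd y$ on this triangle. Integrating over $z\in(0,\varepsilon)$ shows that $\nu$ is a multiple of Lebesgue measure on $(0,\ell-\varepsilon)$, for every $\varepsilon$. The same holds for $\nu'$, and the two multiples must agree.

Thus $\rho^{\bs}=\rho^{\bs'}$. Moreover, the distributional derivative of $\rho^{\bs}$ in the direction $\one_e-\one_f$ vanishes on the open orthant. As $e$ varies, these directions span the vectors with sum zero. So $\rho^{\bs}$ is conditionally uniform on each simplex of fixed total length. By exchangeability, all this holds with $f$ the edge of any leaf.

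It remains to show that switches involving a leaf edge connect any two shapes with the same internal degrees. Switching two leaf edges exchanges their leaves, so we may ignore the leaf labels.

Take a longest path $w_1,\dots,w_q$ of internal vertices. If it misses an internal vertex, then some edge joins it to an internal vertex off the path. Switching this edge with a leaf edge at $w_1$ produces a longer path. So we can reach a shape in which the path contains all internal vertices. In that shape, switching a leaf edge at $w_1$ with $\{w_i,w_{i+1}\}$ reverses the order of $w_1,\dots,w_i$. Reversing the whole path does not change the shape. These reversals generate all permutations of the internal vertices, which completes the proof.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Let $L_N$ be the length of $\spn{x_1,\dots,x_N}$, and let $d_1^N+1\ge d_2^N+1\ge\cdots$ be its internal degrees. Put
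\[
\sigma_N^2=\sum_id_i^N(d_i^N-1),\qquad c_N=\frac{\sigma_N}{L_N},\qquad\vartheta_i^N=\frac{d_i^N-1}{\sigma_N},
\]
and complete the sequence $\vartheta^N$ by zeros. Note that $\sigma_N^2\ge2(N-2)$.

The sequence $\vartheta^N$ lies in the set of nonincreasing nonnegative sequences whose squares sum to at most $1$. This set is compact in the product topology. So, along a subsequence, $(c_N,\vartheta^N)\Rightarrow(c,\vartheta)$ with $c\in[0,\infty]$. Put $\vartheta_0^2=1-\sum_{i\ge1}\vartheta_i^2$.

By Lemmas \ref{lem:gibbs} and \ref{lem:line}, and the Skorokhod representation theorem,
\[
(c_N,\,c_ND^k)\Rightarrow(c,\,D^{\vartheta}|_k)\qquad\text{for every }k.
\]
Here the line-breaking construction is performed conditionally on $(c,\vartheta)$. The distance $r(x_1,x_2)$ does not depend on $N$, and both it and $D_{12}^\vartheta$ lie in $(0,\infty)$ almost surely. So $\log c_N$ is tight along the subsequence, and $0<c<\infty$. It follows that the infinite distance matrix under $\pi$ has the law of $c^{-1}D^\vartheta$. This is the law of $D^\theta$ with the random parameter $\theta=c\vartheta$.

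If $\theta\notin\Theta^*$, then there are only finitely many joinpoints in $[0,y_1]$. In a continuum tree, however, the sample points branch off $[x_1,x_2]$ at infinitely many places. Hence $\theta\in\Theta^*$ almost surely. The annealed distance matrices determine $\pi$, so (c) holds.
\end{proof}

\subsection{Convergence to equilibrium}

We first check that $\theta$ can be read from the tree. In the line-breaking construction, let $n_i(x)$ be the number of points of colour $i$ in $[0,x]$, and let $n_0(x)$ be the number of planar points with $y\le x$. Almost surely, $n_i(x)/x\to\theta_i$ and $2n_0(x)/x^2\to\theta_0^2$.

For each $j\ge0$, the sum $\sum_{i>j}n_i(x)(n_i(x)-1)$ is nondecreasing in $x$. It has mean $x^2\sum_{i>j}\theta_i^2$ and variance $O(x^3)$. By Chebyshev's inequality along the squares and the Borel--Cantelli lemma, its ratio to $x^2$ converges almost surely to $\sum_{i>j}\theta_i^2$. In the notation of the previous proof, it follows that
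\[
d_i^N/L_N\to\theta_i\quad(i\ge1),\qquad\sigma_N/L_N\to\|\theta\|,
\]
almost surely under $\bP_\theta$. So there is a Borel set $E_\theta\subseteq\TT$ with $\bP_{\theta'}(E_\theta)=\one_{\{\theta'=\theta\}}$ for all $\theta'\in\Theta^*$.

Let $E$ be an invariant set for the stationary process with law $\bP_\theta$, and suppose that $\bP_\theta(E)>0$. Then $\bP_\theta(\cdot\mid E)$ is reversible, so it is a mixture of ICRT laws. It is carried by $E_\theta$, so it equals $\bP_\theta$. Hence the process is ergodic.

Its semigroup $(P_t)$ is self-adjoint, so the spectral theorem gives $P_tF\to\bP_\theta(F)$ in $L^2(\bP_\theta)$. Stein's maximal theorem for symmetric Markov semigroups \cite[Chapter III]{St} states that $\|\sup_{t>0}|P_tG|\|_2\le C\|G\|_2$. Let $F$ be bounded and continuous, so that $t\mapsto P_tF(\T)$ is right-continuous for every $\T\in\TT_1$. Taking $G=P_sF-\bP_\theta(F)$, we get
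\[
\Big\|\sup_{t>s}\big|P_tF-\bP_\theta(F)\big|\Big\|_2\to0\qquad\text{as }s\to\infty.
\]
So $P_tF\to\bP_\theta(F)$ almost everywhere. Applying this to a countable convergence-determining family completes the proof of Theorem \ref{thm:rev}.\qed

\appendix
\section{Uniform trees with given degrees and total length}\label{app}

The following lemma is a version, with continuous edge lengths, of the convergence of the first branches in \cite{CP} and \cite[Section 2]{BR2}. We include the proof, which follows the same method.

Let $d_1\ge\dots\ge d_q\ge2$, put $d_i=0$ for $i>q$, and let $\sigma^2=\sum_id_i(d_i-1)$. Consider a uniform shape with internal degrees $d_1+1,\dots,d_q+1$. Give it edge lengths that are uniform on the simplex of total length $\sigma$.

\begin{lemma}\label{lem:line}
Suppose that $\sigma\to\infty$ and $d_i/\sigma\to\theta_i$ for every $i\ge1$, and put $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$. Then the distance matrix of the first $k$ leaves converges in distribution to $D^\theta|_k$, for every $k$. Moreover, $D^\theta$ is exchangeable for every $\theta\in\Theta$.
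\end{lemma}

\begin{proof}
For each $i\le q$, place $d_i$ independent uniform points of colour $i$ on $[0,\sigma]$. All points of a colour except the first are breakpoints, and the first is their joinpoint. Perform the line-breaking construction, and label the leaves $0,y_1,y_2,\dots,\sigma$ in this order.

The word of colours, read from left to right, is uniform. It is independent of the spacings, which are uniform on the simplex. Words correspond bijectively to shapes whose internal vertices are labelled so that vertex $i$ has degree $d_i+1$. This is the bijection of Foata and Fuchs \cite{FF}. Its inverse lists the internal vertices on the path from leaf $1$ to leaf $2$, then those on the path from the tree already explored to leaf $3$, and so on. Each shape has the same number of such labellings, so the constructed tree has the required law.

Fix $x>0$. For each fixed $i$, the points of colour $i$ in $[0,x]$ converge in total variation to a Poisson process of rate $\theta_i$. Let $j\to\infty$ so slowly that the joint total variation error for the colours $i\le j$ tends to $0$, and
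\[
d_j/\sigma\to0,\qquad\sigma^{-2}\sum_{i>j}d_i(d_i-1)\to\theta_0^2.
\]
In the limit construction, the colours $i>j$ give a breakpoint in $[0,x]$ with probability at most $x^2\sum_{i>j}\theta_i^2$, which tends to $0$.

In the finite construction, some colour $i>j$ has three points in $[0,x]$ with probability at most $x^3d_j/\sigma$, which also tends to $0$. A colour $i>j$ has exactly two points there with probability $(1+o(1))d_i(d_i-1)x^2/(2\sigma^2)$, uniformly in $i$. In that case the pair is uniform on $\{0<z<y<x\}$. The colours are independent, and the largest of these probabilities tends to $0$. By Poisson approximation, these pairs converge in total variation to a Poisson process of intensity $\theta_0^2$.

So the breakpoints in $[0,x]$, with their joinpoints, converge in total variation. Letting $x\to\infty$ proves the first claim.

Every $\theta\in\Theta$ with $\|\theta\|=1$ arises as such a limit. Indeed, take the decreasing rearrangement of
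\begin{equation}\label{eq:degrees}
\text{the numbers }\lfloor\theta_iN\rfloor,\ i\ge1,\text{ that are at least }2,\quad\text{and}\quad\lfloor\theta_0^2N^2/2\rfloor\text{ copies of }2.
\end{equation}
Then $\sigma\sim N$ by dominated convergence, and $d_i/\sigma\to\theta_i$. The leaves of a uniform shape are exchangeable, so $D^\theta$ is exchangeable. The general case follows by scaling.
\end{proof}

\end{document}
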